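\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bh}{\mathbf h}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bb}{\mathbf b}
\newcommand{\bk}{\mathbf k}
\newcommand{\bj}{\mathbf j}
\newcommand{\bw}{\mathbf w}
\newcommand{\bU}{\mathbf U}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\bth}{\boldsymbol\theta}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathsf E}
\newcommand{\av}[1]{\langle #1\rangle}

\title{Quasistatic elastoplasticity from viscoelastic Peridynamics:\\
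emergence and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Theories of elastoplasticity, whether local or peridynamic, postulate a
plastic strain, a yield stress, and a flow rule. Mielke and Truskinovsky
proved that in one dimension these can be derived from a chain of bistable
springs with linear viscosity.

We give such a derivation in every space dimension. The starting point is a
peridynamic network whose bonds are chains of viscoelastic bistable springs
with random thresholds. Under an explicit condition on the disorder, which
always holds in the limit of long chains, its dynamics converges almost surely
to rate-independent elastoplasticity with kinematic hardening. Viscous
dissipation converges to plastic dissipation. At fixed horizon the limit is
the unique solution of a peridynamic problem. For vanishing horizon every
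limit point solves a local problem. No relation is required between the
viscosity and the other small parameters.
\end{abstract}

\maketitle

\section{Introduction}

In Peridynamics, as proposed by {\sc Silling} \cite{Silling}, material points
interact through bonds of length at most $\delta$, the horizon. In the
linearized theory, a displacement $\bu$ stretches the bond from $\bx$ to
$\bx+\delta\bh$, $0<|\bh|\le1$, by
\begin{equation}\label{D}
 \D_\delta\bu(\bx,\bh)=\frac{(\bu(\bx+\delta\bh)-\bu(\bx))\cdot\bxi}{\delta|\bh|},
 \qquad \bxi=\frac{\bh}{|\bh|}.
\end{equation}
Its local counterpart is $\D_0\bu(\bx,\bh)=\nabla^s\bu(\bx)\bxi\cdot\bxi$,
where $\nabla^s$ is the symmetric gradient. {\sc Kru\v z\'ik, Mora-Corral,
and Stefanelli} \cite{KMS} equipped this theory with a plastic strain and a
von Mises dissipation. They solved the quasistatic problem and recovered
classical elastoplasticity as $\delta\to0$. In their work, as in the
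homogenization of elastoplastic spring networks \cite{NV}, plasticity is
assumed at the fine scale.

A more basic question is why a body made of elastic bonds with ordinary
viscosity should be plastic at all. An answer going back to {\sc Prandtl}
\cite{Prandtl} is that slow loading drives the body through many small
instabilities, each dissipating an amount of energy that does not depend on
the viscosity. Building on \cite{PT}, {\sc Mielke and Truskinovsky} \cite{MT}
turned this picture into a theorem for a single chain of bistable springs,
with a viscosity vanishing sufficiently fast relative to the number of
springs. In a chain, the springs interact through one scalar stress. In
higher dimensions, a snapping spring unloads some bonds and overloads others,
at all distances. The resulting avalanches may overlap in time, and there is
no comparison principle for the network.

Our aim is to perform the derivation in any dimension. We place particles on
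a lattice of spacing $1/N$ and let each bond be a chain of $m\ge2$ springs.
A spring with strain $e$ stores the double-well energy
\begin{equation}\label{W}
 W(e,\kappa)=\min_{z=\pm a}\Big(\frac12(e-z)^2+\kappa z\Big)
\end{equation}
and carries the force $\nu\dot e+\partial_eW(e,\kappa)$. Here $a>0$ is fixed,
$\nu>0$ is the viscosity, and the thresholds $\kappa$ are independent with
density $f$. Up to a shift of $e$ by $\kappa$, these are the springs of
\cite{MT}. The model is a gradient flow for the positions of the nodes, with
quadratic dissipation. It contains no plastic variable and no yield criterion.

We let $N\to\infty$ and $\nu\to0$, while the number of springs per particle,
of order $m(N\delta)^n$, diverges at an arbitrary rate. In the limit, the
stretch $s$ and the force $\sigma$ of a bond are related by
\begin{equation}\label{flow}
 \sigma=s-p,\qquad r\,\partial|\dot p|+\partial\Gamma(p)\ni\sigma .
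\end{equation}
The plastic strain $p$ is the local average of the occupied wells $z$. The
yield stress is $r=a(1-1/m)$, and the hardening energy $\Gamma$ is computed
explicitly from $f$ and $m$. We assume that $\Gamma$ is uniformly convex. This
holds for every $m$ if $2a\|f\|_\infty<1$, and with no restriction on the
strength of the disorder if $m\to\infty$. We prove two convergence theorems.

\begin{itemize}
\item {\bf (Theorem \ref{thm:local})} If $\delta\to0$, then almost surely
the motion of the network converges, up to subsequences, to a solution of
\eqref{flow} with $s=\D_0\bu$ and
\[
 -\operatorname{div}\int\sigma\,\bxi\otimes\bxi\dd\varrho(\bh)=\bb ,
\]
where $\varrho$ is the distribution of bonds and $\bb$ is the body force.
Bond stretches converge strongly, uniformly in time, and the viscous
dissipation converges to the plastic one. The limit is unique if some
solution has bounded strain rate.\\[-1mm]
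\item {\bf (Theorem \ref{thm:nonlocal})} If $\delta$ is fixed, then, under
boundedness assumptions on the kernel and the load, the whole sequence
converges to the unique quasistatic evolution of the peridynamic body with
bond law \eqref{flow}.
\end{itemize}
Theorem \ref{thm:local} covers long-range networks with just two springs per
bond, as well as short-range lattices with long chains. The hardening
assumption cannot be dropped, see Proposition \ref{prop:sharp}.

As far as we know, this is the first extension of \cite{MT} beyond one
dimension. For $n=1$ and $m\to\infty$ we recover the constitutive law of
\cite{MT}, now for any vanishing viscosity. A different route to
rate-independence goes through wiggly energies \cite{ACJ,DFM,Mielke}; see
\cite{ARS} for a comparison of mechanisms. The reduction of piecewise
quadratic lattices to automata is used in \cite{ST}. Evolutions with
postulated discrete plastic increments are analyzed in \cite{OS}. Our
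hardening condition is the analogue of the condition that excludes infinite
avalanches in the mean-field random field Ising model \cite{Sethna}.

The limit law has one plastic variable per bond direction, as in microplane
and microplastic models \cite{BO,MS}. It is therefore of multi-surface type
and differs from the von Mises law of \cite{KMS}. The form \eqref{W} of the
wells is used in an essential way, and networks with a bounded number of
springs per particle are not covered.

Section \ref{se:setup} fixes the setting. In Section \ref{se:discrete} we show
that each snap dissipates at least a fixed amount, however the snaps overlap.
Together with a uniform law of large numbers, this excludes macroscopic
avalanches. In Section \ref{se:quasi} we identify the flow rule for a Young
measure on strain histories, in the spirit of \cite{DDMM}. Since hardening is
nonlinear, oscillations must then be ruled out. For this we combine a relative
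energy inequality (compare \cite{Dafermos,MTh}) with a div-curl argument
\cite{Murat}. The idea of propagating a vanishing oscillation defect in time
is familiar from fluid mechanics \cite{Lions}.

\section{Functional setup}\label{se:setup}

Let $n\ge1$, regard $Q=[0,1)^n$ as a torus, and let
$\Omega\subset\subset(0,1)^n$ be a Lipschitz domain. Functions on $\Omega$ are
extended by zero, so that the body is clamped. We write $\|\cdot\|_2$ for the
norm of $L^2(Q)$. The load satisfies
\[
 \bb\in W^{1,1}(0,T;L^2(\Omega;\R^n)),\qquad\bb(0)=\mathbf 0,
\]
and we set $\Lambda(\tau,t)=\int_\tau^t\|\dot\bb\|_2$. The letter $C$ denotes
positive constants independent of $N$.

\subsection{The network}
For each large $N$ we are given a viscosity $\nu_N>0$, an integer $m_N\ge2$,
and a horizon $\delta_N<\dist(\Omega,\partial(0,1)^n)$ with
$R_N=N\delta_N\ge\sqrt2$. Each of the sequences $(m_N)$ and $(R_N)$ is either
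constant or tends to infinity, and
\begin{equation}\label{regime}
 \nu_N\to0,\qquad m_NR_N^n\to\infty .
\end{equation}
We put $m=\lim m_N$, $r_N=a(1-1/m_N)$, and $r=\lim r_N$.

The kernel $\rho$ is continuous and radial on the closed unit ball, and
positive away from the origin. Let $\varrho_N$ be the probability measure on
$B_N=\{\bh\in R_N^{-1}\Z^n:0<|\bh|\le1\}$ with weights proportional to $\rho$.
Then $\varrho_N$ converges weakly to a probability measure $\varrho$. This is
a multiple of $\rho\dd\bh$ if $R_N\to\infty$, and is discrete otherwise. We
consider two regimes for $\delta=\lim\delta_N$:
\begin{itemize}
\item[(L)] $\delta_N\to0$. In this case $V_0=H^1_0(\Omega;\R^n)$.
\item[(N)] $\delta_N=\delta>0$, $n\ge2$, $\rho(\bh)\le C|\bh|^2$, and
$\int_0^T\|\dot\bb\|_\infty<\infty$. In this case $V_\delta=L^2(\Omega;\R^n)$.
\end{itemize}

The \emph{particles} are the $N^n$ lattice cubes of side $1/N$ in $Q$. For
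each particle and each $\bh\in B_N$, a \emph{bond} made of $m_N$ springs in
series joins the particle to its translate by $\delta_N\bh$. Quantities
attached to springs are regarded as piecewise constant functions on
\[
 X_N=Q\times B_N\times\{1,\dots,m_N\}.
\]
We endow $X_N$ with the product of Lebesgue measure, $\varrho_N$, and the
uniform probability. The mean over $X_N$ is $\av{\cdot}$, the $L^2(X_N)$ norm
is $\|\cdot\|$, and a bar denotes the average over the springs of a bond.
Each bond has measure at most $C(NR_N)^{-n}$.

Let $V^N$ be the space of displacements that are constant on each particle and
vanish on the particles not contained in $\Omega$. Write
$\D^N=\D_{\delta_N}$. In both regimes
$\|\D_\delta\bv\|\le C\|\bv\|_{V_\delta}$ for $\bv\in V_\delta$. Moreover, the
lattice interpolants $\bv_N$ of $\bv\in C_c^\infty(\Omega;\R^n)$ belong to
$V^N$ for large $N$ and satisfy
\begin{equation}\label{consistency}
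 \|\D^N\bv_N-\D_\delta\bv\|\to0 .
\end{equation}
We need a lattice version of the nonlocal Korn inequality and compactness
theorem of \cite{MD}. It is proved in Appendix \ref{se:aux}.

\begin{lemma}[Korn inequality and compactness]\label{le:korn}
We have $\|\bv\|_2\le C\|\D^N\bv\|$ for all $\bv\in V^N$. In regime {\rm(L)},
any sequence $\bv_N\in V^N$ with $\|\D^N\bv_N\|$ bounded is precompact in
$L^2$. If it converges to $\bv$, then $\bv\in V_0$,
$\|\nabla\bv\|_2\le C\liminf\|\D^N\bv_N\|$, and
$\av{\psi\,\D^N\bv_N}\to\iint\psi\,\D_0\bv\dd\varrho\dd\bx$ for all smooth
$\psi(\bx,\bh)$ vanishing near $\bh=\mathbf 0$.
\end{lemma}

For each $N$, the thresholds are independent and have a density $f$ that is
Lipschitz continuous and has finite moments of all orders. They are defined on
one probability space, with arbitrary dependence between different values of
$N$. In each bond we label the springs so that
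$\kappa_1<\dots<\kappa_{m_N}$, and we define the \emph{effective thresholds}
\begin{equation}\label{c}
 c_i=\kappa_i+a_i,\qquad a_i=a\,\frac{2i-1-m_N}{m_N}.
\end{equation}
We discard the null event on which two thresholds coincide or some $c_i$
vanishes.

The energy of the network is
$E=\av{W(e,\kappa)}-\int_\Omega\bb\cdot\bu\dd\bx$, where $\bu\in V^N$ and
$\bar e=\D^N\bu$. Its gradient flow for the dissipation potential
$\frac{\nu_N}2\|\dot e\|^2$ reads
\begin{align}
 &\nu_N\dot e+e-z=\sigma,\qquad |z|=a,\qquad z(e-\kappa)\ge0,\label{spring}\\
 &\bar e=\D^N\bu,\qquad \sigma=\bar\sigma,\qquad
 \av{\sigma\,\D^N\bv}=\int_\Omega\bb\cdot\bv\dd\bx\quad\forall\bv\in V^N.
 \label{balance}
\end{align}
We start from
\begin{equation}\label{initial}
 \bu(0)=\mathbf 0,\qquad z(0)=-a\sign c,\qquad e(0)=z(0)-\bar z(0),
\end{equation}
which puts every chain in its ground state at zero stretch. A \emph{solution}
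of \eqref{spring}--\eqref{initial} has $(\bu,e)$ Lipschitz in time and $z$
right-continuous with finitely many jumps. Simultaneous jumps of different
springs are allowed. All our results apply to every solution.

\subsection{The limit problem}
For finite $m$, let $\mu_m$ be the average of the laws of $c_1,\dots,c_m$. Let
$\mu_\infty$ be the law of $\kappa+a(2G(\kappa)-1)$, where $G$ is the
distribution function of $f$. For $m=\lim m_N$ we write $\mu=\mu_m$ and
\[
 F(\zeta)=a\int_\R\sign(\zeta-c)\dd\mu(c),\qquad L=\|F'\|_\infty .
\]
Thus $\mu$ has density $F'/(2a)$. The following is also proved in Appendix
\ref{se:aux}.

\begin{lemma}[Effective disorder]\label{le:F}
The function $F'$ is Lipschitz, and $\mu_{m_N}\to\mu$ weakly. If $m<\infty$,
then $L\le2a\|f\|_\infty$. If $m=\infty$, then
$L=2a\|f\|_\infty/(1+2a\|f\|_\infty)$.
\end{lemma}

Except in Subsection \ref{se:sharp}, we assume the \emph{hardening condition}
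\begin{equation}\label{H}
 L<1 .
\end{equation}

We recall the play operator \cite[Ch.~2]{BS}. For $s\in W^{1,1}(0,T)$ with
$s(0)=0$, there is a unique $\zeta=\mathfrak P[s]\in W^{1,1}(0,T)$ such that
\[
 \zeta(0)=0,\qquad|s-\zeta|\le r,\qquad(s-\zeta)\dot\zeta=r|\dot\zeta|\ \text{ a.e.}
\]
The map $\mathfrak P$ is Lipschitz for the uniform norm, and
$\dot\zeta\in\{0,\dot s\}$ a.e. To a stretch history $s$ we associate
\begin{equation}\label{law}
 \zeta=\mathfrak P[s],\qquad p=F(\zeta),\qquad\sigma=s-p .
\end{equation}
In particular $\dot\sigma=\vartheta\dot s$ with $1-L\le\vartheta\le1$. Let
$\Gamma(p)+p^2/2$ be the convex conjugate of a primitive of $F$. Then
\eqref{H} says exactly that $\Gamma$ is uniformly convex. Since
$s-\zeta\in r\,\partial|\dot p|$ and $\zeta-p\in\partial\Gamma(p)$, relations
\eqref{law} imply the flow rule \eqref{flow}.

A \emph{quasistatic evolution} is a function
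$\bu\in W^{1,1}(0,T;V_\delta)$ with $\bu(0)=\mathbf 0$ such that the force
$\sigma$ associated to $s=\D_\delta\bu$ by \eqref{law} satisfies
\begin{equation}\label{limit}
 \iint\sigma(t)\,\D_\delta\bv\dd\varrho\dd\bx=\int_\Omega\bb(t)\cdot\bv\dd\bx
 \qquad\forall\bv\in V_\delta,\ t\in[0,T].
\end{equation}
Existence of quasistatic evolutions will be part of our conclusions. The next
inequality replaces the monotonicity that is available for linear hardening.
Note that the coefficient of $d^2$ in its last term involves only one of the
two rates.

\begin{lemma}[Relative energy inequality]\label{le:relative}
Let $\sigma,\sigma_0$ be associated to $s,s_0$ by \eqref{law}, let $d=s-s_0$,
and let $L'$ be the Lipschitz constant of $F'$. Then
\[
 (1-L)\,d(t)^2\le2\int_0^t(\sigma-\sigma_0)\,\dot d+L'\int_0^t|\dot s_0|\,d^2 .
\]
\end{lemma}
\begin{proof}
Set $H=\int_{\zeta_0}^{\zeta}(y-\zeta_0)F'(y)\dd y$. Then
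$H\ge(p-p_0)^2/(2L)$ and
$\dot H=(\zeta-\zeta_0)\dot p-(p-p_0)\dot\zeta_0$.

Where $\dot\zeta>0$ we have $\zeta=s-r$ and $\zeta_0\ge s_0-r$, hence
$\zeta-\zeta_0\le d$. Where $\dot\zeta_0>0$ we similarly have
$\zeta\ge\zeta_0+d$. Both inequalities are reversed for negative rates.
Therefore $(\zeta-\zeta_0)\dot p\le d\,\dot p$ and
\[
 (p-p_0)\dot\zeta_0\ge\big(F(\zeta_0+d)-F(\zeta_0)\big)\dot\zeta_0
 \ge d\,\dot p_0-\frac{L'}2|\dot s_0|\,d^2 .
\]
It follows that
\[
 \frac{\mathrm d}{\mathrm dt}\Big(\frac12d^2-d\,(p-p_0)+H\Big)
 \le(\sigma-\sigma_0)\dot d+\frac{L'}2|\dot s_0|\,d^2 .
\]
The bracket vanishes at $t=0$ and is at least $(1-L)d^2/2$.
\end{proof}

\section{Discrete problem}\label{se:discrete}

In this section we mostly omit the index $N$ from solutions. Let $\Pi$ be the
orthogonal projection of $L^2(X_N)$ onto $\mathcal C_N=\D^N(V^N)$. Define
$\ell(t)\in\mathcal C_N$ by
$\av{\ell(t)\,\D^N\bv}=\int_\Omega\bb(t)\cdot\bv\dd\bx$ for $\bv\in V^N$. By
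Lemma \ref{le:korn}, $\|\dot\ell\|\le C\|\dot\bb\|_2$. We set
\[
 s=\bar e,\qquad \hat s=\Pi z+\ell,\qquad\hat e=z-\bar z+\hat s,\qquad q=\hat e-e .
\]
Here $\hat s$ and $\hat e$ are the strains to which the network would relax
if the wells $z$ and the load were frozen.

Averaging the first equation of \eqref{spring} over each bond and applying
$\Pi$ gives $\nu_N\dot s+s=\hat s$. Hence that equation and \eqref{balance}
amount to
\begin{equation}\label{ode}
 \nu_N\dot e=\hat e-e=q,\qquad\sigma=\hat s-\bar z=s-\bar z+\bar q .
\end{equation}
Conversely, \eqref{ode} and $s(0)=0$ imply $s\in\mathcal C_N$ and
$\Pi\sigma=\ell$. Note that $\|\hat s\|\le C$, and consequently $\|s\|\le C$,
at all times.

\subsection{Existence and energy estimates}
We introduce the \emph{stability margin} of a spring and the \emph{reduced
energy},
\[
 g=r_N+\frac za(\hat s-c),\qquad I=\av{cz}-\frac12\|\hat s\|^2 .
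\]
By \eqref{ode}, every spring moves towards its relaxed strain. It can thus
cross its threshold only when its relaxed strain has already reached it. This
observation is behind the next lemma.

\begin{lemma}[Cost of a snap]\label{le:snap}
Every solution satisfies $g\ge-|q|$. Moreover, for $\tau\le t$,
\begin{equation}\label{Iineq}
 I(t)+r_N\sum_{\tau<t'\le t}\av{|z(t')-z(t'-)|}
 \le I(\tau)-\int_\tau^t\av{\hat s\,\dot\ell}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: ordering.} Fix a bond and put $y=e_i-e_{i+1}$. Then $y(0)\ge0$
and $\nu_N\dot y+y=z_i-z_{i+1}$. As long as $y>\kappa_i-\kappa_{i+1}$, the
constraint in \eqref{spring} gives $z_i\ge z_{i+1}$, hence $y\ge0$. By
continuity, $y\ge0$ at all times. So $e_i-\kappa_i$ is strictly decreasing in
$i$. In particular, at each time there is $k\in\{0,\dots,m_N\}$ with $z_i=a$
exactly for $i\le k$. A spring with $e_i=\kappa_i$ must have
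$i\in\{k,k+1\}$.

\emph{Step 2: margins.} Inserting $\bar z=a(2k-m_N)/m_N$ and \eqref{c} in the
definition of $\hat e$, we obtain
\begin{equation}\label{margin}
 \frac{z_i}a(\hat e_i-\kappa_i)=g_i-\frac{2a}{m_N}\dist(i,\{k,k+1\}).
\end{equation}
Since $\hat e=e+q$ and $z(e-\kappa)\ge0$, this gives $g\ge-|q|$. Suppose that
$z_i$ jumps at time $t'$. The function $z_i(t'-)(e_i-\kappa_i)$ is nonnegative
just before $t'$ and vanishes at $t'$. Therefore $z_i(t'-)q_i(t'-)\le0$, and
\eqref{margin} yields $g_i(t'-)\le0$.

\emph{Step 3: energy.} At a jump, $\Delta z=-z(t'-)|\Delta z|/a$. Thus $I$
changes by
\[
 \av{(c-\hat s(t'-))\Delta z}-\frac12\|\Pi\Delta z\|^2
 \le\av{(g(t'-)-r_N)|\Delta z|}\le-r_N\av{|\Delta z|}.
\]
Between jumps, $\dot I=-\av{\hat s\,\dot\ell}$.
\end{proof}

\begin{proposition}[Existence and energy balance]\label{prop:exist}
Problem \eqref{spring}--\eqref{initial} has a solution. Every solution
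satisfies
\begin{equation}\label{energy}
 \nu_N\int_0^t\|\dot e\|^2=I(0)-I(t)+\frac12\|q(0)\|^2-\frac12\|q(t)\|^2
 -\int_0^t\!\int_\Omega\dot\bb\cdot\bu ,
\end{equation}
and $\int_0^T\|q\|^2\le C\nu_N$.
\end{proposition}
\begin{proof}
The initial state satisfies $z(e-\kappa)>0$. For $i\in\{k,k+1\}$ this is
\eqref{margin} with $\hat s$ replaced by $0$, and for the other indices it
follows by monotonicity.

Solve the linear equation \eqref{ode} with $z$ frozen, on the largest closed
interval on which $z(e-\kappa)\ge0$. If this interval ends before $T$, then at
its endpoint some spring has $e=\kappa$ and $zq\le0$. Change the sign of $z$
for that spring and repeat, allowing intervals of zero length. The proof of
Lemma \ref{le:snap} applies to each such change, so each lowers $I$ by at
least a fixed positive amount depending on $N$. Since $I$ and
$\int|\av{\hat s\,\dot\ell}|$ are bounded, we reach $T$ in finitely many
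steps.

For ordered $z$, summing the $a_i$ gives
$\overline{\kappa z}+\bar z^2/2=\overline{cz}+a^2/2$. Using $e-z=\sigma-q$ and
$\av{\sigma q}=\av{\ell q}$, we find
\[
 E=\frac12\|\hat s-\bar z\|^2+\av{\kappa z}-\av{\ell\hat s}+\frac12\|q\|^2
 =I+\frac12\|q\|^2+\frac{a^2}2 .
\]
The function $E$ is continuous, and between jumps
$\dot E=-\nu_N\|\dot e\|^2-\int_\Omega\dot\bb\cdot\bu$. This proves
\eqref{energy}. Its right-hand side is at most $C$, because
$\av{cz(0)}\le\av{cz(t)}$ and $q(0)=\hat s(0)$.
\end{proof}

For $\tau\le t$, write $\Delta z=z(t)-z(\tau)$ and $d=\hat s(t)-\hat s(\tau)$.
Then
\[
 I(t)-I(\tau)=\av{(g(\tau)-r_N)|\Delta z|}
 -\av{\hat s(\tau)(\ell(t)-\ell(\tau))}-\frac12\|d\|^2 .
\]
Hence \eqref{Iineq} implies the two-time estimate
\begin{equation}\label{twotime}
 \av{g(\tau)|\Delta z|}\le\frac12\|d\|^2
 +C\Lambda(\tau,t)\sup_{\tau\le t'\le t}\|\hat s(t')-\hat s(\tau)\| .
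\end{equation}

\subsection{Absence of macroscopic avalanches}
The stretches depend on all the thresholds in a complicated way. However,
they lie in a space whose dimension is negligible compared with the number of
springs, and this prevents correlations in the limit.

Let $\mathcal L_N$ be the span of $\mathcal C_N$ and of the components of
$\bv(\bx)$ and $\bv(\bx+\delta_N\bh)$, for $\bv\in V^N$. Its dimension is at
most $3nN^n$. The \emph{law} of a function on $X_N$ always refers to the
probability measure of $X_N$, with the thresholds frozen.

\begin{lemma}[Asymptotic independence]\label{le:indep}
Almost surely, $\sup_N\|c\|<\infty$ and the following holds. Let $K\ge1$ and
let $S_N\in(\mathcal L_N)^K$ be any sequence with $\|S_N\|$ bounded. If the
law of $(\bx,\bh,S_N)$ converges weakly to $\lambda$ along a subsequence, then
the law of $(\bx,\bh,S_N,c)$ converges weakly to $\lambda\otimes\mu$ along the
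same subsequence.
\end{lemma}

The proof is in Appendix \ref{se:conc}. From now on we fix a realization of
the thresholds with these properties, and one solution for each $N$. The rest
of the argument is deterministic. We repeatedly use that sequences bounded in
$L^2(X_N)$ are tight and uniformly integrable.

\begin{proposition}[Asymptotic continuity in time]\label{prop:cont}
There is a sequence $o_N\to0$ such that, for all $0\le\tau\le t\le T$,
\begin{equation}\label{equi}
 \|\hat s(t)-\hat s(\tau)\|+\av{|z(t)-z(\tau)|}\le C\Lambda(\tau,t)+o_N .
\end{equation}
Moreover, $\sup_t\|q(t)\|\to0$. In particular, \eqref{equi} also holds with
$s$ in place of $\hat s$, for another null sequence $o_N$.
\end{proposition}
\begin{proof}
\emph{Step 1: the initial time.} Elements of $\mathcal C_N$ have zero mean,
and $q(0)=\hat s(0)=\Pi z(0)$. Hence
\[
 \|q(0)\|^2=\av{\hat s(0)\,(-a\sign c-F(0))}.
\]
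The second factor is bounded, is $\mu$-a.e.\ continuous, and has zero
$\mu$-mean. By Lemma \ref{le:indep}, $\|q(0)\|\to0$.

\emph{Step 2: reduction.} By compactness of $[0,T]$, it suffices to consider
$\tau_N\le t_N$ converging to $\tau,t$ along a subsequence. We must bound the
upper limit of the left-hand side of \eqref{equi} at $(\tau_N,t_N)$ by
$C\Lambda$, where $\Lambda=\Lambda(\tau,t)$.

By Proposition \ref{prop:exist} and Step 1, there are
$\tau_N'\in[\tau_N-\sqrt{\nu_N},\tau_N]\cap[0,T]$ with $\|q(\tau'_N)\|\to0$.
By the triangle inequality, we may therefore assume that
$\|q(\tau_N)\|\to0$. We pass to further subsequences without notice.

\emph{Step 3: stretches.} Let $M$ be the limit of
$\sup_{[\tau_N,t_N]}\|\hat s-\hat s(\tau_N)\|$. Choose
$t_N'\in[\tau_N,t_N]$ such that $d_N=\hat s(t'_N)-\hat s(\tau_N)$ satisfies
$\|d_N\|\to M$. With increments taken between $\tau_N$ and $t_N'$, we have
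$\|d_N\|^2=\av{d_N\Delta z}+\av{d_N\Delta\ell}$. Together with
\eqref{twotime}, this gives
\begin{equation}\label{avalanche}
\begin{split}
 \frac12\|d_N\|^2&\le\av{d_N\Delta z-g(\tau_N)|\Delta z|}+C\Lambda M+o(1)\\
 &\le2a\big\langle\big(-z(\tau_N)d_N/a-g(\tau_N)\big)^+\big\rangle+C\Lambda M+o(1).
\end{split}
\end{equation}
Let $(s,d,z,c)$ be a limit in law of $(\hat s(\tau_N),d_N,z(\tau_N),c)$, and
let $\E$ denote its expectation. By Lemma \ref{le:indep}, $c$ is independent
of $(s,d)$ and has density at most $L/(2a)$. By Lemma \ref{le:snap},
$g=r+z(s-c)/a\ge0$.

If $d>0$, the quantity $(-zd/a-g)^+$ vanishes unless $z=-a$. It is thus at
most $(d-y)^+1_{\{y\ge0\}}$ with $y=r-s+c$. The case $d<0$ is symmetric.
Integrating first in $c$, we get
\[
 2a\,\E(-zd/a-g)^+\le\frac L2\,\E d^2\le\frac L2M^2 .
\]
So \eqref{avalanche} yields $(1-L)M^2\le C\Lambda M$, and $M\le C\Lambda$ by
\eqref{H}.

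\emph{Step 4: wells.} Now let $\Delta z=z(t_N)-z(\tau_N)$. For $\eta>0$,
\[
 \av{|\Delta z|}\le2a\av{1_{\{g(\tau_N)\le\eta\}}}
 +\frac1\eta\av{g(\tau_N)^+|\Delta z|}.
\]
In the limit, $0\le g\le\eta$ confines $c$ to two intervals of length $\eta$
determined by $s$. So the upper limit of the first term is at most $2L\eta$.
That of the second is at most $C\Lambda^2/\eta$, by $g^+\le g+|q|$,
\eqref{twotime}, and Step 3. Optimizing in $\eta$ completes the proof of
\eqref{equi}.

\emph{Step 5: viscous forces.} As $\|\Delta z\|^2=2a\av{|\Delta z|}$, estimate
\eqref{equi} bounds $\|\hat e(t)-\hat e(\tau)\|$ by a fixed modulus of
continuity plus a null sequence. By \eqref{ode},
\[
 q(t)=\mathrm e^{-t/\nu_N}\big(\hat e(t)-\hat e(0)+q(0)\big)
 +\frac1{\nu_N}\int_0^t\mathrm e^{-(t-\tau)/\nu_N}\big(\hat e(t)-\hat e(\tau)\big)\dd\tau .
\]
Hence $\|q(t)\|\to0$ uniformly in $t$. Finally, $\hat s-s=\bar q$.
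\end{proof}

\section{Quasistatic evolution}\label{se:quasi}

We restore the index $N$. Let $\bu$ be a quasistatic evolution with plastic
strain $p$. We say that \emph{the network converges to} $\bu$ if
\begin{align}
 &\sup_{t\in[0,T]}\Big(\|\bu_N(t)-\bu(t)\|_2+\|\D^N\bu_N(t)-\D_\delta\bu(t)\|\Big)\to0,
 \label{c1}\\
 &\av{\psi\,z_N(t)}\to\iint\psi\,p(t)\dd\varrho\dd\bx,\label{c2}\\
 &\nu_N\int_0^t\|\dot e_N\|^2\to r\int_0^t\!\iint|\dot p|\dd\varrho\dd\bx\dd\tau
 \label{c3}
\end{align}
for all $t\in[0,T]$ and all continuous $\psi(\bx,\bh)$.

\subsection{Identification of the flow rule}
We first allow the stretches to oscillate, and describe their limit by a
random history. Elements of $W^{1,1}(0,T;L^2(\mathsf P))$ are always
represented by processes with absolutely continuous paths.

\begin{proposition}[Flow rule]\label{prop:flow}
Every subsequence has a further subsequence with the following property. On a
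standard probability space, with probability $\mathsf P$ and expectation $\E$,
there are random variables $\bx,\bh,c$ and processes
$s,\bU,\bU'\in W^{1,1}(0,T;L^2(\mathsf P))$, vanishing at $t=0$, such that:
\begin{enumerate}[a)]
\item $(\bx,\bh)$ has law $\mathrm d\bx\otimes\varrho$, while $c$ has law
$\mu$ and is independent of $(\bx,\bh,s,\bU,\bU')$;
\item jointly for any finite set of times,
\[
 \big(\bx,\bh,c,s_N,z_N,\bu_N(\bx),\bu_N(\bx+\delta_N\bh)\big)
 \to(\bx,\bh,c,s,z,\bU,\bU')\quad\text{in law},
\]
where $z=a\sign(\zeta-c)$ and $\zeta=\mathfrak P[s]$.
\end{enumerate}
In particular, $\E[z(t)\mid\bx,\bh,s,\bU,\bU']=F(\zeta(t))$.
\end{proposition}
\begin{proof}
Let $\mathcal T\ni0$ be countable and dense in $[0,T]$. By tightness in a
countable product space, the variables in b), at all times in $\mathcal T$,
have a joint limit in law along a subsequence. Property a) follows from Lemma
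\ref{le:indep}. By Proposition \ref{prop:cont} and Lemma \ref{le:korn}, the
increments of $s,\bU,\bU'$ between $\tau$ and $t$ are bounded in
$L^2(\mathsf P)$ by $C\Lambda(\tau,t)$. These processes therefore extend to
$W^{1,1}(0,T;L^2(\mathsf P))$, with derivatives bounded in norm by
$C\|\dot\bb\|_2$.

It remains to identify $z$. Set $g=r+z(s-c)/a$. For $\tau<t$ in $\mathcal T$,
Lemma \ref{le:snap}, estimate \eqref{twotime}, and Proposition \ref{prop:cont}
give
\begin{equation}\label{residual}
 g(\tau),\,g(t)\ge0,\qquad\E\big[g(\tau)|z(t)-z(\tau)|\big]\le C\Lambda(\tau,t)^2 .
\end{equation}
The inequality $g(t)\ge0$ forces $z(t)=a$ if $c<s(t)-r$, and $z(t)=-a$ if
$c>s(t)+r$. Hence the conditional expectation $\tilde p(t)$ of $z(t)$, given
the whole path $s$, satisfies
\begin{equation}\label{sandwich}
 F(s(t)-r)\le\tilde p(t)\le F(s(t)+r).
\end{equation}

Consider
\[
 \mathcal H(t)=\E\big[(c-\zeta(t))z(t)+a|c-\zeta(t)|\big]\ge0 .
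\]
It vanishes exactly when $z(t)=a\sign(\zeta(t)-c)$ a.s., and
$\mathcal H(0)=0$ by \eqref{initial}. By independence,
\[
 \mathcal H(t)-\mathcal H(\tau)=\E\big[(c-\zeta(\tau))(z(t)-z(\tau))\big]
 +\int_\tau^t\E\big[(F(\zeta(t'))-\tilde p(t))\,\dot\zeta(t')\big]\dd t' .
\]
Since $|s-\zeta|\le r$, the first integrand is at most
$g(\tau)|z(t)-z(\tau)|$. Where $\pm\dot\zeta(t')>0$ we have
$\zeta(t')=s(t')\mp r$. By \eqref{sandwich}, the second integrand is thus at
most $L|s(t')-s(t)|\,|\dot s(t')|$. With \eqref{residual}, we conclude that
\[
 \mathcal H(t)-\mathcal H(\tau)\le C\Lambda(\tau,t)^2 .
\]
Summing over partitions of vanishing fineness gives $\mathcal H=0$ on
$\mathcal T$. This proves b) for times in $\mathcal T$. It extends to all
times by Proposition \ref{prop:cont}, because the limit processes, including
$a\sign(\zeta-c)$, are continuous in $L^1(\mathsf P)$.
\end{proof}

Below, $p$ and $\sigma$ are associated to the process $s$ by \eqref{law}.
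From \eqref{balance}, \eqref{ode}, and Proposition \ref{prop:cont} we record
that
\begin{equation}\label{test}
 \av{(s_N(t)-z_N(t))\,\D^N\bv_N}=\int_\Omega\bb(t)\cdot\bv_N\dd\bx+o(1)
\end{equation}
whenever $\bv_N\in V^N$ and $\|\D^N\bv_N\|$ is bounded.

\begin{lemma}[Convergence in the absence of oscillations]\label{le:conclude}
In the situation of Proposition \ref{prop:flow}, let $\bu$ be a quasistatic
evolution. Assume that $s=\D_\delta\bu(\bx,\bh)$ a.s.\ and that
$\bu_N(t)\rightharpoonup\bu(t)$ in $L^2$ for all $t$. Then the network
converges to $\bu$ along the subsequence.
\end{lemma}
\begin{proof}
Property \eqref{c2} follows from Proposition \ref{prop:flow}. Test
\eqref{test} with $\bu_N(t)$ and \eqref{limit} with $\bu(t)$ to get
\[
 \|s_N(t)\|^2\to\E[p(t)s(t)]+\int_\Omega\bb(t)\cdot\bu(t)\dd\bx=\E s(t)^2 .
\]
For $\bv$ and $\bv_N$ as in \eqref{consistency}, it follows that
\[
 \|\D^N(\bu_N(t)-\bv_N)\|^2\to\E(s(t)-\D_\delta\bv)^2
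 \le C\|\bu(t)-\bv\|_{V_\delta}^2 .
\]
By density and Lemma \ref{le:korn}, both norms in \eqref{c1} tend to zero for
each $t$. Proposition \ref{prop:cont} makes the convergence uniform.

Let $J(\zeta)=a\int c\,\sign(\zeta-c)\dd\mu(c)$, so that
$J'(\zeta)=\zeta F'(\zeta)$. Since $\|c\|$ is bounded,
$I_N(t)\to\E[J(\zeta(t))-s(t)^2/2]$. Differentiating \eqref{limit} in time
gives $\int_\Omega\dot\bb\cdot\bu=\E[(\dot s-\dot p)s]$. The right-hand side
of \eqref{energy} therefore converges to
\[
 \int_0^t\E\big[s\dot s-\zeta\dot p-(\dot s-\dot p)s\big]
 =\int_0^t\E[(s-\zeta)\dot p]=r\int_0^t\E|\dot p| .\qedhere
\]
\end{proof}

\subsection{Localization limit}

\begin{theorem}[Convergence to local elastoplasticity]\label{thm:local}
In the setting of Section \ref{se:setup}, assume \eqref{regime}, \eqref{H},
and {\rm(L)}. Almost surely, the following holds for any choice of solutions
of \eqref{spring}--\eqref{initial}. Every subsequence has a further
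subsequence along which the network converges, in the sense of
\eqref{c1}--\eqref{c3}, to a quasistatic evolution
$\bu\in W^{1,1}(0,T;H^1_0(\Omega;\R^n))$.

If some quasistatic evolution satisfies
$\int_0^T\|\nabla^s\dot\bu\|_\infty<\infty$, then it is the only one, and the
whole sequence converges to it.
\end{theorem}
\begin{proof}
\emph{Step 1: equilibrium.} Take a subsequence as in Proposition
\ref{prop:flow}. By Lemma \ref{le:korn}, Proposition \ref{prop:cont}, and a
diagonal argument, we may assume that $\bu_N(t)\to\bu(t)$ in $L^2$ for all
$t$. Here $\bu(0)=\mathbf 0$, $\bu(t)\in V_0$, and
$\|\nabla\bu(t)-\nabla\bu(\tau)\|_2\le C\Lambda(\tau,t)$. So
$\bu\in W^{1,1}(0,T;V_0)$. Put $s_0=\D_0\bu(\bx,\bh)$ and $d=s-s_0$. The last
assertion of Lemma \ref{le:korn} gives
\begin{equation}\label{centered}
 \E[d(t)\mid\bx,\bh]=0 .
\end{equation}
From \eqref{consistency}, \eqref{test}, and density, we obtain
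\begin{equation}\label{eqY}
 \E[\sigma(t)\,\D_0\bv]=\int_\Omega\bb(t)\cdot\bv\dd\bx\qquad\forall\bv\in V_0 .
\end{equation}
We shall prove that $d=0$.

\emph{Step 2: a div-curl identity at two times.} Let $\phi\ge0$ be smooth on
$Q$, with lattice interpolant $\phi_N$. Fix $t,\tau\in[0,T]$ and set
$\chi=(\nabla\phi\cdot\bxi)(\bu(\tau)\cdot\bxi)$. The discrete product rule
and the strong convergence of $\bu_N(\tau)$ give
\[
 \|\D^N(\phi_N\bu_N(\tau))-\phi s_N(\tau)-\chi\|\to0,
 \qquad\text{while}\qquad \D_0(\phi\bu(\tau))=\phi s_0(\tau)+\chi .
\]
Approximating $\bu(\tau)$ in $L^2$ by continuous functions, we also have
$\av{(s_N(t)-z_N(t))\chi}\to\E[\sigma(t)\chi]$. Test \eqref{test} with
$\phi_N\bu_N(\tau)$ and \eqref{eqY} with $\phi\bu(\tau)$, and subtract. The
terms containing $\bb$ and $\chi$ cancel in the limit, leaving
\[
 \lim_N\av{\phi\,s_N(t)s_N(\tau)}=\E[\phi\,p(t)s(\tau)]+\E[\phi\,\sigma(t)s_0(\tau)].
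\]
Equivalently,
\[
 \E[\phi\,\sigma(t)d(\tau)]=\E[\phi\,s(t)s(\tau)]-\lim_N\av{\phi\,s_N(t)s_N(\tau)}.
\]
The right-hand side accounts for possible concentrations of $s_N^2$. It is
symmetric in $(t,\tau)$, and it is nonpositive for $t=\tau$ by lower
semicontinuity.

Since $\sigma,d\in W^{1,1}(0,T;L^2(\mathsf P))$, symmetry gives
$\E[\phi\,\dot\sigma d]=\E[\phi\,\sigma\dot d]$ at a.e.\ time. Therefore
\begin{equation}\label{work}
 \int_0^t\E[\phi\,\sigma\dot d]=\frac12\E[\phi\,\sigma(t)d(t)]\le0 .
\end{equation}

\emph{Step 3: no oscillations.} Let $\sigma_0$ be associated to $s_0$ by
\eqref{law}. It depends only on $(t,\bx,\bh)$, so
$\E[\phi\,\sigma_0\dot d]=0$ by \eqref{centered}. As $\phi\ge0$ is arbitrary,
\eqref{work} yields
\[
 \E\Big[\int_0^t(\sigma-\sigma_0)\,\dot d\ \Big|\ \bx\Big]\le0\qquad\text{for a.e. }\bx .
\]
Set $Y(t,\bx)=\E[d(t)^2\mid\bx]$. Apply Lemma \ref{le:relative} to each path,
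use $|\dot s_0|\le|\nabla\dot\bu|$, and condition on $\bx$. For a.e.\
$(t,\bx)$ we get
\[
 (1-L)\,Y(t,\bx)\le L'\int_0^t|\nabla\dot\bu(\tau,\bx)|\,Y(\tau,\bx)\dd\tau .
\]
For a.e.\ $\bx$, the function $|\nabla\dot\bu(\cdot,\bx)|$ is integrable, and
$Y(\cdot,\bx)\le\E[(\int_0^T|\dot d|)^2\mid\bx]<\infty$. Gronwall's lemma,
applied separately at each such $\bx$, gives $Y=0$.

Thus $s=\D_0\bu$, and \eqref{eqY} says that $\bu$ is a quasistatic evolution.
Lemma \ref{le:conclude} gives the convergence.

\emph{Step 4: uniqueness.} Let $\bu$ and $\bu_0$ be quasistatic evolutions
with $\int_0^T\|\nabla^s\dot\bu_0\|_\infty<\infty$, and let
$d=\D_0(\bu-\bu_0)$. Testing both equations \eqref{limit} with
$\dot\bu-\dot\bu_0$ gives $\iint(\sigma-\sigma_0)\dot d\dd\varrho\dd\bx=0$.
Integrating Lemma \ref{le:relative} in $(\bx,\bh)$ and using Gronwall's lemma,
we find $d=0$. The tensors $\bxi\otimes\bxi$ in the support of $\varrho$ span
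the symmetric matrices. Hence $\nabla^s(\bu-\bu_0)=\mathbf 0$ and
$\bu=\bu_0$.
\end{proof}

\subsection{Fixed horizon}
In regime (N) the energy does not provide strong compactness of the
displacements. We obtain it from a uniqueness argument.

\begin{theorem}[Convergence to peridynamic elastoplasticity]\label{thm:nonlocal}
In the setting of Section \ref{se:setup}, assume \eqref{regime}, \eqref{H},
and {\rm(N)}. There is a unique quasistatic evolution
$\bu\in W^{1,1}(0,T;L^2(\Omega;\R^n))$. Almost surely, for any choice of
solutions of \eqref{spring}--\eqref{initial}, the network converges to $\bu$
in the sense of \eqref{c1}--\eqref{c3}.
\end{theorem}
\begin{proof}
\emph{Step 1: equilibrium.} Take a subsequence as in Proposition
\ref{prop:flow}, and let $\lambda$ be the law of $\omega=(\bx,\bU)$. Note that
$\bU=\mathbf 0$ a.s.\ on $\{\bx\notin\Omega\}$. Put $\by=\delta\bh$ and
$\omega'=(\bx',\bU')$ with $\bx'=\bx+\by$. The density $k$ of $\by$ is radial,
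a.e.\ continuous, and satisfies $k(\by)\le C|\by|^2$.

The bond joining two particles at relative position $\by$ has measure
$(1+o(1))N^{-2n}k(\by)$. Hence $(\omega,\omega')$ has law
$k(\bx'-\bx)\dd\lambda(\omega)\dd\lambda(\omega')$, and
\[
 s=\frac{(\bU'-\bU)\cdot\by}{|\by|^2}.
\]
In particular, $s$ and $\sigma$ are symmetric functions of
$(\omega,\omega')$.

In \eqref{test}, choose as $\bv_N$ the lattice interpolant of
$\boldsymbol\varphi(\bx,\bu_N(t_1),\dots,\bu_N(t_K))$, where
$\boldsymbol\varphi\in C_c(\Omega\times\R^{nK};\R^n)$. We have
$|\D^N\bv_N|\le C/|\bh|$ and $\av{|\bh|^{-2}1_{\{|\bh|<\eta\}}}\le C\eta^n$.
So the integrand is uniformly integrable and we can pass to the limit. By
symmetry and the arbitrariness of $\boldsymbol\varphi$,
\begin{equation}\label{pointwise}
 -2\int k(\by)\,\sigma(t,\omega,\omega')\frac{\by}{|\by|^2}\dd\lambda(\omega')
 =\bb(t,\bx)\qquad\text{for $\lambda$-a.e.\ $\omega$ with $\bx\in\Omega$.}
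\end{equation}
The law of $(\bx,\bu(\cdot,\bx))$ also satisfies \eqref{pointwise} whenever
$\bu$ is a quasistatic evolution.

\emph{Step 2: bounded rates.} Differentiating \eqref{pointwise} in time gives
\[
 2\int k(\by)\,\vartheta\,\frac{\by\otimes\by}{|\by|^4}
 (\dot\bU-\dot\bU')\dd\lambda(\omega')=\dot\bb,\qquad1-L\le\vartheta\le1 .
\]
The matrix multiplying $\dot\bU$ is uniformly positive definite, and
$k/|\by|^2$ is bounded. Thus
\[
 |\dot\bU(t)|\le\gamma(t):=C\big(\|\dot\bb(t)\|_\infty+\|\dot\bU(t)\|_{L^2(\lambda)}\big),
 \qquad\gamma\in L^1(0,T).
\]

\emph{Step 3: uniqueness.} Let $\lambda_1,\lambda_2$ be two laws of either
kind considered in Step 1. Construct $(\bx,\bU_1,\bU_2)$ so that
$(\bx,\bU_i)$ has law $\lambda_i$ and $\bU_1,\bU_2$ are conditionally
independent given $\bx$. Let $\E$ now denote integration over two copies of
this triple with weight $k(\bx'-\bx)$. Set $\mathbf W=\bU_1-\bU_2$ and
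$d=s_1-s_2$.

Multiplying the difference of the two equations \eqref{pointwise} by
$\dot{\mathbf W}$ and integrating gives $\E[(\sigma_1-\sigma_2)\dot d]=0$. As
$n\ge2$, the function $k/|\by|^3$ is integrable. Lemma \ref{le:relative} and
Step 2 then yield
\[
 (1-L)\,\E d(t)^2\le L'\int_0^t\E[|\dot s_2|\,d^2]\le C\int_0^t\gamma\,\E|\mathbf W|^2 .
\]
Write $\mathbf W=\bw(\bx)+\widetilde{\mathbf W}$, with
$\bw=\E[\mathbf W\mid\bx]$. Given $(\bx,\bx')$, the two copies of
$\widetilde{\mathbf W}$ are independent and centered. Hence
\[
 \E d^2=\iint(\D_\delta\bw)^2\dd\varrho\dd\bx
 +2\,\E\frac{(\widetilde{\mathbf W}\cdot\by)^2}{|\by|^4}\ge\frac1C\,\E|\mathbf W|^2 .
\]
For the first term we used the Korn inequality on $V_\delta$, which follows
from Lemma \ref{le:korn}, \eqref{consistency}, and density. For the second we
used that $k$ is radial. By Gronwall's lemma, $\bU_1=\bU_2$.

For $\lambda_1=\lambda_2=\lambda$, this shows that $\bU=\bu(\cdot,\bx)$ is a
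function of $\bx$. By \eqref{pointwise}, $\bu$ is a quasistatic evolution, and
$\bu_N(t)\rightharpoonup\bu(t)$ by Proposition \ref{prop:flow}. So Lemma
\ref{le:conclude} applies. Step 3 also shows that any two quasistatic
evolutions coincide, whence the whole sequence converges.
\end{proof}

\subsection{The hardening condition}\label{se:sharp}
Condition \eqref{H} can fail for short chains with weak disorder. Indeed, if
$m<\infty$ and $f$ is supported in an interval shorter than $2a/m$, then
$L>1$. We show that, already for $n=1$, the constant $1$ in \eqref{H} is
optimal.

\begin{proposition}[Failure under softening]\label{prop:sharp}
Let $n=1$ and $\delta=0$, let $f$ be even, and assume $L>1$. For $\bb(t,x)=t$
and $T$ large, no quasistatic evolution exists.
\end{proposition}
\begin{proof}
Suppose that one exists. By \eqref{limit}, $\sigma(t,x)=\sigma_*(t)-tx$ with
$\sigma_*$ continuous. The maximum and the minimum of $\sigma(\cdot,x)$ over
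any compact subinterval of $(0,T)$ are strictly decreasing in $x$. Considering
intervals with rational endpoints, we see that a given number is a local
extreme value of $\sigma(\cdot,x)$ in $(0,T)$ for at most countably many $x$.

The function $F$ is odd. Put $S(\zeta)=\zeta+r-F(\zeta)$, so that
$\pm\sigma\le S(\pm\zeta)$. Choose $\zeta_2>0$ with $S'(\zeta_2)<0$, and let
$\zeta_1\in[0,\zeta_2)$ maximize $S$ on $[0,\zeta_2]$. Since
$\int_\Omega s\dd x=0$ and $|p|\le a$, for large $T$ we have
$\zeta(T,x)>\zeta_2$ for a.e.\ $x$ in some interval. Fix such an $x$.

If $\zeta_1>0$, then $s=\zeta+r$ at the first time that $\zeta$ reaches
$\zeta_1$. At that time $\sigma(\cdot,x)$ has the local maximum value
$S(\zeta_1)$. If $\zeta_1=0$, let $[0,t_1]$ be the largest interval on which
$\zeta$ vanishes. Then $s(t_1)=\pm r$ and $\pm\zeta\in[0,\zeta_2]$ near
$t_1$. So $\pm\sigma(\cdot,x)$ has the local maximum value $S(0)=r$ at $t_1$.
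In either case this happens for uncountably many $x$, a contradiction.
\end{proof}

\appendix

\section{Auxiliary results}\label{se:aux}

\begin{proof}[Proof of Lemma \ref{le:korn}]
Write $R=R_N$ and $\bj=R\bh\in\Z^n$. We claim that, for all
$\bth\in[-\pi/2,\pi/2]^n$ and all unit vectors $\bw\in\R^n$,
\begin{equation}\label{symbol}
 \int\sin^2(\bth\cdot\bj)\,(\bw\cdot\bxi)^2\dd\varrho_N\ge\frac{\beta}{C},
 \qquad\text{where }\beta=\min\{R^2|\bth|^2,1\}.
\end{equation}

First let $R$ be fixed. Choose $i,l$ with $|\theta_i|$ and $|w_l|$ maximal. If
$|w_i|\ge|w_l|/2$, the single term $\bj=\mathbf e_i$ suffices. If
$|\theta_l|\ge|\theta_i|/2$, take $\bj=\mathbf e_l$. Otherwise take
$\bj=\mathbf e_i+\mathbf e_l$, for which
$|\theta_i|/2\le|\bth\cdot\bj|\le3\pi/4$ and $|\bw\cdot\bj|\ge|w_l|/2$.

Now let $R$ be large. The weights of $\varrho_N$ are at least $R^{-n}/C$ when
$\bj$ ranges over some lattice cube with $2l+1$ points per side, where
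$l\ge R/C$. The average of $\sin^2(\bth\cdot\bj)$ over this cube is at least
\[
 \frac12\Big(1-\prod_i|A(\theta_i)|\Big),\qquad
 A(\theta)=\frac1{2l+1}\sum_{|j|\le l}\cos(2j\theta)
 =\frac{\sin((2l+1)\theta)}{(2l+1)\sin\theta}.
\]
If $(2l+1)|\theta|\ge\pi$, then $|A(\theta)|\le1/2$. Otherwise
$0\le A(\theta)\le1-l^2\theta^2/C$. Hence
$\int\sin^2(\bth\cdot\bj)\dd\varrho_N\ge\beta/C$. On the other hand,
$\sin^2(\bth\cdot\bj)\le\beta$, and counting lattice points in a slab gives
$\varrho_N(|\bw\cdot\bxi|\le\eta)\le C(\eta+1/R)$. A small fixed $\eta$ now
gives \eqref{symbol} for all large $R$. The finitely many remaining values of
$N$ are covered by the first case.

Expand $\bv\in V^N$ in discrete Fourier modes $\bk\in\Z^n\cap(-N/2,N/2]^n$.
Apply \eqref{symbol}, with $\bth=\pi\bk/N$, to the real and imaginary parts of
$\widehat\bv(\bk)$. We get
\[
 \|\D^N\bv\|^2=\sum_{\bk}\int\frac{4\sin^2(\bth\cdot\bj)}{\delta_N^2|\bh|^2}
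 |\widehat\bv(\bk)\cdot\bxi|^2\dd\varrho_N
 \ge\frac1C\sum_{\bk}\min\{|\bk|^2,\delta_N^{-2}\}\,|\widehat\bv(\bk)|^2 .
\]
This controls the $L^2$ distance of $\bv$ from its mean. As $\bv$ vanishes on
$Q\setminus\Omega$, it controls $\|\bv\|_2$.

If $\delta_N\to0$ and $\|\D^N\bv_N\|$ is bounded, then
$\sum_{|\bk|>K}|\widehat\bv_N(\bk)|^2\le C(K^{-2}+\delta_N^2)$, which gives
precompactness. Fatou's lemma gives the bound on $\nabla\bv$. Since $\bv$
vanishes outside the Lipschitz set $\Omega$, it belongs to $V_0$. Finally,
\[
 \av{\psi\,\D^N\bv_N}
 =\Big\langle\frac{\psi(\bx-\delta_N\bh,\bh)-\psi(\bx,\bh)}{\delta_N|\bh|}\,\bv_N\cdot\bxi\Big\rangle
 \to-\iint(\nabla_{\bx}\psi\cdot\bxi)(\bv\cdot\bxi)\dd\varrho\dd\bx ,
\]
and we integrate by parts.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:F}]
Let $m<\infty$. Among $m-1$ independent thresholds, let $\mathcal N(y)$ be the
number of those below $y$. The formula for the density of order statistics
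gives
\[
 F'(\zeta)=2a\sum_{i=1}^mf(\zeta-a_i)\,\mathbb P\big(\mathcal N(\zeta-a_i)=i-1\big).
\]
Each probability is a polynomial in $G(\zeta-a_i)$, so $F'$ is Lipschitz. The
$m$ events are disjoint, because $\mathcal N(\zeta-a_i)$ is nonincreasing in
$i$. Hence $L\le2a\|f\|_\infty$.

For $m=\infty$, the map $\Theta(\kappa)=\kappa+a(2G(\kappa)-1)$ has derivative
$1+2af$. Thus $F'\circ\Theta=2af/(1+2af)$, which gives the assertions on $F$.
By the Glivenko--Cantelli theorem, in a given bond
$\max_i|c_i-\Theta(\kappa_i)|\to0$ in probability as $m_N\to\infty$. Therefore
$\mu_{m_N}\to\mu_\infty$.
\end{proof}

\section{Concentration lemma}\label{se:conc}

We use McDiarmid's inequality \cite{McD} in the following form. If a function
$\Psi$ of independent random variables changes by at most $\beta_j$ when only
the $j$-th variable is changed, then
$\mathbb P(|\Psi-\mathbb E\Psi|>\eta)\le2\exp(-2\eta^2/\sum_j\beta_j^2)$.

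\begin{proof}[Proof of Lemma \ref{le:indep}]
The quantity $\|\kappa\|^2$ is a weighted average of independent, identically
distributed variables, with weights at most $1/N$. Its fourth central moment
is thus at most $CN^{-2}$. By the Borel--Cantelli lemma,
$\|c\|\le\|\kappa\|+a$ is almost surely bounded.

Fix positive integers $K,M$, a number $\eta\in(0,1)$, and a $1$-Lipschitz
function $\psi$ with $|\psi|\le1$. For deterministic
$S\in(\mathcal L_N)^K$, put $\Psi(S)=\av{\psi(\bx,\bh,S,c)}$. Since $S$ is
constant on each bond,
\[
 \mathbb E\Psi(S)=\Big\langle\int\psi(\bx,\bh,S,c')\dd\mu_{m_N}(c')\Big\rangle .
\]

Change one of the unordered thresholds in a bond of measure $w$. The rank of
each other spring in that bond changes by at most one, so its effective
threshold changes by at most $2a/m_N$. Hence $\Psi(S)$ changes by at most
$(2+2a)w/m_N$. The squares of these bounds, summed over all springs, add up to
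at most $C/(N^nR_N^nm_N)$.

The ball $\{\|S\|\le M\}$ has an $\eta$-net with at most
$(3M/\eta)^{3nKN^n}$ elements, and $\Psi-\mathbb E\Psi$ is $2$-Lipschitz in
$S$. Consequently
\[
 \mathbb P\Big(\sup_{\|S\|\le M}|\Psi(S)-\mathbb E\Psi(S)|>3\eta\Big)
 \le2\exp\Big(N^n\Big(3nK\log\frac{3M}\eta-\frac{\eta^2m_NR_N^n}C\Big)\Big).
\]
By \eqref{regime}, this is summable in $N$. So the supremum tends to zero
almost surely. This holds simultaneously for all $K$ and $M$, and for
countably many compactly supported $\psi$ whose span is dense in the
continuous functions vanishing at infinity.

On this event, let $S_N$ be as in the statement. It may depend on the
thresholds. Since $\mu_{m_N}\to\mu$, we obtain
$\av{\psi(\bx,\bh,S_N,c)}\to\int\psi\dd(\lambda\otimes\mu)$ for all the chosen
$\psi$. The laws thus converge vaguely to a probability measure, and hence
weakly.
\end{proof}

\end{document}
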